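\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\rationals}{{\mathbb Q}}
\newcommand{\torus}{{\mathbb T}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\del}{\partial}
\newcommand{\red}{{\rm red}}
\newcommand{\lin}{{\rm lin}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{\bf Twisted Poisson structures\\ are Poisson outside codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every twisted Poisson structure is gauge-equivalent to an
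ordinary one on the complement of a closed set of codimension three. When the
3-form is exact, this set can be taken to be a smooth submanifold. The
codimension cannot be raised, and without exactness the set cannot always be a
polyhedron. We also find the sharp bound for the number of ordinary Poisson
patches from which a twisted structure is glued; two suffice whenever the
3-form has rational periods. We end with a criterion for global untwisting in
rank two.
\end{abstract}

Poisson structures twisted by a closed 3-form $\phi$ appeared in the sigma
models of Park \cite{Pa} and of Klim\v c\'\i k and Strobl \cite{KS}. \v Severa
and Weinstein \cite{SW} described them as Dirac structures and let 2-forms act
on them by gauge transformations. They asked when the twist of a $\phi$-Poisson
structure $\pi$ can be removed in this way. What is needed is a 2-form $B$ such
that
\begin{equation}
\label{eq-untwist}
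dB=\phi \qquad\text{and}\qquad 1-\tilde B\tilde\pi \ \text{ is invertible},
\end{equation}
where $\tilde B(X)=B(X,\cdot)$ and $\tilde\pi(\xi)=\pi(\xi,\cdot)$. We call such
a $B$ an {\bf untwisting form}. They proved that untwisting forms exist near
each point, and showed by an example on $\reals^3$ that there may be no global
one, even for exact $\phi$.

Gauge transformations have since been studied by Bursztyn and Radko \cite{BR},
and applied to nonholonomic mechanics by Balseiro and Garc\'\i a-Naranjo
\cite{BG}, but the local theorem is the only general existence result for
(\ref{eq-untwist}) that we know. An untwisting form is the same thing as a
Dirac structure complementary to both $T^*M$ and the graph of $\pi$. The recent
work of Ariel, Rubio and Zambon \cite{ARZ} on Dirac complements likewise gives
local existence and global obstructions. For nondegenerate $\pi$, Gromov's
$h$-principle \cite{Gr} solves (\ref{eq-untwist}) on open manifolds. Its
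foliated versions require constant rank, and either a strong openness condition
on the leaves (Bertelson \cite{Be}) or the freedom to deform the foliation
(Fernandes and Frejlich \cite{FF}).

Our aim is to find how large the domain of an untwisting form can be made,
assuming nothing about the rank or the leaves of $\pi$. Manifolds below are
second countable, without boundary, and of dimension $n\geq3$. Submanifolds are
embedded and may be empty.

\begin{mainthm}
\label{thm-A}
Let $\pi$ be a $\phi$-Poisson structure on $M$.
\begin{enumerate}
\item[\rm(a)] If $\phi$ is exact, there is a submanifold $\Sigma$ of codimension
3, closed in $M$ and with compact components, such that $\pi$ has an untwisting
form on $M\setminus\Sigma$.
\item[\rm(b)] For arbitrary $\phi$, let $\Sigma_0$ be the $(n-3)$-skeleton of a
smooth triangulation of $M$. There is a submanifold $\Sigma_1$ of codimension
3, closed in $M\setminus\Sigma_0$, such that $\pi$ has an untwisting form on
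$M\setminus(\Sigma_0\cup\Sigma_1)$.
\end{enumerate}
\end{mainthm}

Thus $\pi$ is always gauge-equivalent to a single Poisson structure outside a
closed set of Hausdorff dimension at most $n-3$. If $\phi$ is regarded as a
smooth density of magnetic charge, the theorem concentrates this charge on
monopoles. It is sharp in two ways. In every dimension there is an example with
exact $\phi$ where the removed set must have positive $(n-3)$-dimensional
measure (Example \ref{ex-codim}). And there is an example on the 6-torus, with
integral $\phi$, where no polyhedron of codimension 3 will do (Example
\ref{ex-wild}). So the accumulation of $\Sigma_1$ on $\Sigma_0$, which (b)
permits, cannot be avoided.

If no points are to be removed, one must use several patches. Let
$N(\pi,\phi)$ be the least number of open sets covering $M$, each carrying an
untwisting form. Let $g(\phi)$ be the least number of open sets covering $M$,
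on each of which $\phi$ is exact; this is a genus in the sense of Schwarz
\cite{Sc}. The sets need not be connected. Finally, let $r$ be the dimension of
the $\rationals$-span of the periods of $\phi$.

\begin{mainthm}
\label{thm-B}
If $\phi$ is not exact, then $N(\pi,\phi)=g(\phi)$, and
$$N(\pi,\phi)\leq 1+\min(\lfloor n/3\rfloor,r).$$
If $\phi$ is exact, then $N(\pi,\phi)\leq2$. These bounds are attained for all
$n\ge 3$ and all finite $r$.
\end{mainthm}

In particular, when $\phi$ is the curvature of a gerbe, $\pi$ is glued from two
Poisson structures by one closed 2-form.

The idea behind Theorem \ref{thm-A} is the following. A primitive of $\phi$ can
be gauged away wherever $\pi$ is small enough. We make $\pi$ small by gauging
with a large closed form which is positive on $\pi$, in the spirit of
Thurston's construction of symplectic forms \cite{Th} and of the inflation of
Lalonde and McDuff \cite{LM}. A compactly supported form of this kind need not
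exist, but one does exist if its flux may end on a submanifold of codimension
3. The holonomic approximation theorem of Eliashberg and Mishachev \cite{EM}
localizes the problem, and we conclude by induction on the rank.

\section{Gauge transformations and Dirac brackets}
\label{sec-gauge}

We fix the sign of the twisted Courant bracket on $E_\phi=TM\oplus T^*M$ so that
the graph of a 2-form $\omega$ is a Dirac structure exactly when
$d\omega=\phi$. Then $\tau_B(X,\xi)=(X,\xi+\tilde BX)$ is an isomorphism from
$E_\phi$ to $E_{\phi+dB}$. A bivector field is {\bf $\phi$-Poisson} if its graph
is a Dirac structure in $E_\phi$. A Poisson structure with $\pi\wedge\pi=0$ is
$\phi$-Poisson for every closed $\phi$, because the twisting term
$\wedge^3\tilde\pi(\phi)$ vanishes. For these facts see \cite{SW}.

Call a 2-form $B$ {\bf admissible} for a bivector field $\pi$ if
$1-\tilde B\tilde\pi$ is everywhere invertible. In that case $\tau_{-B}$ takes
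the graph of $\pi$ to the graph of the bivector $\pi^B$ given by
$$\widetilde{\pi^B}=\tilde\pi(1-\tilde B\tilde\pi)^{-1}.$$
It has the same rank as $\pi$. If $\pi$ is $\phi$-Poisson, then $\pi^B$ is
$(\phi-dB)$-Poisson, so untwisting forms are the admissible primitives of
$\phi$. The identity
$$1-(\tilde B+\tilde B')\tilde\pi=(1-\tilde B'\widetilde{\pi^B})(1-\tilde B\tilde\pi)$$
shows that, if $B'$ is admissible for $\pi^B$, then $B+B'$ is admissible for
$\pi$ and $\pi^{B+B'}=(\pi^B)^{B'}$. We choose a riemannian metric and write
$|B|$ and $|\pi|$ for the pointwise operator norms. Any $B$ with $|B||\pi|<1$
is admissible.

Pair bivectors with 2-forms by $\langle\pi,\xi\wedge\eta\rangle=\pi(\xi,\eta)$.
Suppose that at some point $B$ or $\pi$ is decomposable, and put
$T=\tilde B\tilde\pi$ and $u=\langle\pi,B\rangle$. Then $T^2=-uT$ and
${\rm tr}\,T=-2u$. (For $B=\alpha\wedge\gamma$, for instance,
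$T\xi=\pi(\xi,\alpha)\gamma-\pi(\xi,\gamma)\alpha$.) Consequently
\begin{equation}
\label{eq-det}
\det(1-\tilde B\tilde\pi)=(1+\langle\pi,B\rangle)^2,
\end{equation}
and $(1-T)^{-1}=1+T/(1+u)$ when $u\neq-1$.

Now take $B=dq\wedge dp$ for functions $q,p$ with $u=\pi(dq,dp)>0$. Then
$\lambda B$ is admissible for all $\lambda\geq0$, and
\begin{equation}
\label{eq-limit}
\widetilde{\pi^{\lambda B}}=\tilde\pi\Bigl(1+\frac{\lambda T}{1+\lambda u}\Bigr)
\longrightarrow\tilde\pi(1+T/u)\qquad\text{as }\lambda\to\infty,
\end{equation}
uniformly on compact sets. The limit is the {\bf Dirac bracket} \cite{Di} of
$\pi$ for the pair $(q,p)$. The operator $1+T/u$ is a projection which has
kernel ${\rm span}(dq,dp)$ and fixes $\ker\tilde\pi$. Hence the Dirac bracket
has rank equal to $\rank\pi-2$.

We shall iterate this operation. Pairs of functions
$(q_1,p_1),\dots,(q_k,p_k)$ form a {\bf $k$-chain} for $\pi$ at a point if
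$\pi(dq_1,dp_1)>0$ there and the remaining pairs form a $(k-1)$-chain for the
Dirac bracket of $\pi$ for $(q_1,p_1)$. The empty list is a 0-chain. The
bivector obtained after all $k$ steps is the {\bf reduction} $\pi_\red$ of $\pi$
along the chain, and
\begin{equation}
\label{eq-rank}
\rank\pi_\red=\rank\pi-2k.
\end{equation}
A $k$-chain exists at every point where $\rank\pi\geq2k$. Being a chain is an
open condition on the values of $\pi$, $dq_i$ and $dp_i$, and $\pi_\red$ depends
continuously on these values.

\section{Cutting and inflating 2-forms}
\label{sec-tools}

We use the holonomic approximation theorem \cite[Theorem 3.1.1]{EM} in the
following form, which includes the noncompact case (it is also stated this way
in \cite{FF}). Let $Y$ be a subcomplex of positive codimension in a smooth
triangulation of $M$, let $F$ be a section of the bundle of 1-jets of a fibre
bundle over $M$, and let $\delta,\epsilon$ be positive continuous functions.
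Then there are a diffeomorphism $h$ of $M$, $\delta$-close to the identity, and
a section defined near $h(Y)$ whose 1-jet is $\epsilon$-close to $F$.

Our first lemma is a variant of the approximation of forms by exact forms in
\cite[\S4.7]{EM}. It says that, up to a small form and an exact one, a 2-form
is a sum of pieces with small disjoint supports.

\begin{lemma}
\label{lem-cut}
Let $\beta$ be a 2-form on $M$, let $\calu$ be a family of open sets whose union
$W$ contains $\supp\beta$, and let $\epsilon$ be a positive continuous function
on $W$. Then
$$\beta=B+d\theta+\sum_\alpha\beta_\alpha,$$
where $\supp B\subset W$, $|B|<\epsilon$ on $W$, and each $\beta_\alpha$ has
compact support in an open set $O_\alpha$. The $O_\alpha$ are pairwise disjoint,
they form a locally finite family in $M$, and each lies in a member of $\calu$.
\end{lemma}

\begin{proof}
Choose a smooth $\psi:M\to[0,1]$, supported in $W$ and equal to 1 near
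$\supp\beta$. Choose a positive continuous $\epsilon'$ on $M$ with
$(1+|d\psi|)\epsilon'\leq\epsilon$ on $\supp\psi$. Triangulate $M$ so that each
closed $n$-simplex $\Delta_\alpha$ lies in a member of $\calu$ or in
$M\setminus\supp\psi$, and let $Y$ be the $(n-1)$-skeleton.

There is a field of 1-jets of 1-forms with value 0 and with formal exterior
derivative $\beta$. Holonomic approximation gives a diffeomorphism $h$ and a
1-form $\theta_0$ with $|\theta_0|<\epsilon'$ and $|\beta-d\theta_0|<\epsilon'$ on
a neighborhood $V$ of $h(Y)$. We take $h$ so close to the identity that each
$h(\Delta_\alpha)$ lies in the open set chosen for $\Delta_\alpha$. After
shrinking $V$, we may suppose that $\theta_0$ is defined on all of $M$. Put
$\theta=\psi\theta_0$. The form
$$\beta-d\theta=\psi(\beta-d\theta_0)-d\psi\wedge\theta_0$$
is supported in $\supp\psi$ and has norm less than $\epsilon$ on $V\cap W$.

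Let $\chi:M\to[0,1]$ be smooth, supported in $V$ and equal to 1 near $h(Y)$, and
put $B=\chi(\beta-d\theta)$. The remainder $(1-\chi)(\beta-d\theta)$ vanishes
near $h(Y)$. Its restriction $\beta_\alpha$ to
$O_\alpha=h({\rm int}\,\Delta_\alpha)$ therefore has compact support. Discard the
indices with $\beta_\alpha=0$. The other $O_\alpha$ meet $\supp\psi$, so they lie
in members of $\calu$.
\end{proof}

The next lemma creates the monopoles. It cuts off the form $dq\wedge dp$ while
keeping it closed and positive.

\begin{lemma}
\label{lem-horn}
Let $\pi$ be a bivector field on a manifold $O$, let $q,p$ be functions with
$\pi(dq,dp)>0$, and let $K\subset O$ be compact. There are a compact submanifold
$\Sigma\subset O\setminus K$ of codimension 3 and a closed 2-form $\Theta$ on
$O\setminus\Sigma$ such that:
\begin{enumerate}
\item[\rm(i)] $\Theta=dq\wedge dp$ near $K$, and $\Theta=0$ outside a compact
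subset of $O$;
\item[\rm(ii)] $\Theta$ is decomposable at each point, and
$\langle\pi,\Theta\rangle\geq0$.
\end{enumerate}
In particular, $\lambda\Theta$ is admissible for every $\lambda\geq0$.
\end{lemma}

\begin{proof}
We begin with a model on $\reals^3$, with coordinates $t$ and $v=(x,y)$. Choose a
smooth $\rho\geq0$ on $\reals^2$, supported in a disc $|v|\leq R$, with
$\sum_{m\in\integers^2}\rho(v-m)=1$. Choose a smooth function $\ell$ on $\reals$
with $\ell(0)=0$, $\ell(t)>0$ for $t>0$, and $\ell(t)=1$ for $t\geq1/2$. For $t>0$,
define
$$\Omega=\sum_{m\in\integers^2}\Psi_m^*(\rho\,dx\wedge dy),\qquad
\Psi_m(t,v)=\frac{v-m}{\ell(t)}.$$
Each term is closed, being pulled back from the plane. It is supported in the
horn $|v-m|\leq R\ell(t)$, and these horns form a locally finite family. Setting
$\Omega=0$ for $t\leq0$ thus gives a smooth closed form on the complement of
$\Lambda=\{0\}\times\integers^2$. It equals $dx\wedge dy$ for $t\geq1/2$.

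With $(s_1,s_2)=\ell'(t)\Psi_m(t,v)$, we have
$$\Psi_m^*(\rho\,dx\wedge dy)=\frac{\rho\circ\Psi_m}{\ell^2}\,
(dx-s_1dt)\wedge(dy-s_2dt).$$
On the support of this form, $|s_i|\leq C:=R\max_{t\geq0}|\ell'(t)|$. Summing over
$m$, we obtain
\begin{equation}
\label{eq-cone}
\Omega=a\,dx\wedge dy+dt\wedge(b_1dx+b_2dy),\qquad a\geq0,\quad |b_i|\leq Ca.
\end{equation}

Let $f$ be a compactly supported function on $O$, equal to 1 near $K$. Choose
$\delta>0$ so small that
$$\delta C\bigl(|\pi(df,dq)|+|\pi(df,dp)|\bigr)\leq\pi(dq,dp)$$
everywhere. By Sard's theorem we can choose $c\in(0,1/2)$ and
$q_0,p_0\in\reals$ so that all points of the countable set $\Lambda$ are regular
values of
$$F=\Bigl(f-c,\ \frac{q-q_0}{\delta},\ \frac{p-p_0}{\delta}\Bigr):O\to\reals^3.$$
Then $\Sigma=F^{-1}(\Lambda)$ is a submanifold of codimension 3. It is closed and
contained in $\{f=c\}$, so it is compact and disjoint from $K$. Put
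$$\Theta=\delta^2F^*\Omega=(a\circ F)\,dq\wedge dp
+\delta\,df\wedge\bigl((b_1\circ F)\,dq+(b_2\circ F)\,dp\bigr).$$
This form is closed. It equals $dq\wedge dp$ where $f=1$ and vanishes where
$f=0$. It is decomposable, since every 2-form on a 3-dimensional space is.
Finally, $\langle\pi,\Theta\rangle\geq0$ by (\ref{eq-cone}) and the choice of
$\delta$. The last assertion follows from (\ref{eq-det}).
\end{proof}

Repeating this along a chain, we approximate the reduction of $\pi$ by a gauge
transformation.

\begin{lemma}
\label{lem-inflate}
Suppose that $(q_1,p_1),\dots,(q_k,p_k)$ is a $k$-chain for $\pi$ at every point
of $O$. Let $K\subset O$ be compact and let $\eta>0$. There are a compact
submanifold $\Sigma\subset O\setminus K$ of codimension 3 and a closed admissible
2-form $\Theta$ on $O\setminus\Sigma$, zero outside a compact subset of $O$, such
that $|\pi^\Theta-\pi_\red|<\eta$ on $K$.
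\end{lemma}

\begin{proof}
For $k=0$, take $\Sigma=\emptyset$ and $\Theta=0$. For $k>0$, let $O'$ be an open
neighborhood of $K$ with compact closure in $O$. Apply Lemma \ref{lem-horn} to
$(q_1,p_1)$ and $\overline{O'}$, obtaining $\Sigma'$ and $\Theta'$. By
(\ref{eq-limit}), $\pi^{\lambda\Theta'}$ converges uniformly on $\overline{O'}$ to
the Dirac bracket of $\pi$ for $(q_1,p_1)$. So for large $\lambda$ the remaining
pairs form a $(k-1)$-chain for $\pi^{\lambda\Theta'}$ on $O'$, with reduction
within $\eta/2$ of $\pi_\red$.

The induction hypothesis, applied to $\pi^{\lambda\Theta'}$ on $O'$ with $\eta/2$,
gives $\Sigma''\subset O'\setminus K$ and $\Theta''$. Extend $\Theta''$ by zero.
Since $\Sigma'$ does not meet $O'$, we may take $\Sigma=\Sigma'\sqcup\Sigma''$ and
$\Theta=\lambda\Theta'+\Theta''$.
\end{proof}

\section{Removing the twist}
\label{sec-main}

We now prove Theorem \ref{thm-A}. The argument works for any bivector field
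$\pi$ and any closed $\phi$, and produces an admissible primitive of $\phi$.

Suppose first that $\phi=d\beta$. For $k=0,1,2,\dots$ we construct
\begin{itemize}
\item a codimension 3 submanifold $S_k$, which is a disjoint, locally finite
union of compact submanifolds of $M$;
\item a 2-form $B_k$ on $M\setminus S_k$, admissible for $\pi$;
\item a 2-form $\gamma_k$ on $M$, whose support lies in the open set
$W_k=\{\rank\pi\geq2k\}\setminus S_k$,
\end{itemize}
in such a way that
\begin{equation}
\label{eq-induction}
dB_k+d\gamma_k=\phi\qquad\text{on }M\setminus S_k.
\end{equation}
We start from $S_0=\emptyset$, $B_0=0$ and $\gamma_0=\beta$. When $2k>n$, the set
$W_k$ is empty, so $\gamma_k=0$ and $B_k$ is the untwisting form required in part
(a). The passage from $k$ to $k+1$ has three steps.

\medskip\noindent{\it Cutting.}
Cover $W_k$ by a family $\calu$ of open sets whose closures are compact, lie in
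$W_k$, and are locally finite in $W_k$. We can arrange that each $U\in\calu$
comes with functions which form a $k$-chain for $\pi^{B_k}$ at every point of
$\overline U$. There is then a positive continuous function $\epsilon$ on $W_k$
with the following property: any $B$ with $|B|<\epsilon$ is admissible for
$\pi^{B_k}$, and all the chosen chains remain chains for $\pi^{B_k+B}$. Lemma
\ref{lem-cut} gives
$$\gamma_k=B+d\theta+\sum_\alpha\beta_\alpha,$$
where $B$ is supported in $W_k$ and $K_\alpha=\supp\beta_\alpha$ is a nonempty
compact subset of $O_\alpha\subset W_k$. Put $\pi'=\pi^{B_k+B}$. Each $O_\alpha$
carries a $k$-chain for $\pi'$.

\medskip\noindent{\it Inflating.}
Apply Lemma \ref{lem-inflate} to $\pi'$, $O_\alpha$ and $K_\alpha$, with
$\eta_\alpha=1/\max|\beta_\alpha|$. We obtain
$\Sigma_\alpha\subset O_\alpha\setminus K_\alpha$ and a closed form $\Theta_\alpha$.
The set
$$Z_\alpha=\{x\in K_\alpha\mid\rank\pi_x=2k\}$$
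is compact, because the rank is lower semicontinuous and is at least $2k$ on
$K_\alpha$. Since $\pi'$ and $\pi$ have the same rank, (\ref{eq-rank}) shows that
the reduction of $\pi'$ vanishes on $Z_\alpha$. Hence
$|(\pi')^{\Theta_\alpha}|<\eta_\alpha$ on $Z_\alpha$, and so also on a neighborhood
$V_\alpha$ of $Z_\alpha$ in $O_\alpha\setminus\Sigma_\alpha$.

\medskip\noindent{\it Absorbing.}
Choose a smooth $\chi_\alpha$ with values in $[0,1]$, supported in $V_\alpha$ and
equal to 1 near $Z_\alpha$. By the choice of $\eta_\alpha$, the form
$\chi_\alpha\beta_\alpha$ is admissible for $(\pi')^{\Theta_\alpha}$. Define
$$S_{k+1}=S_k\sqcup\bigsqcup_\alpha\Sigma_\alpha,\qquad
B_{k+1}=B_k+B+\sum_\alpha(\Theta_\alpha+\chi_\alpha\beta_\alpha),\qquad
\gamma_{k+1}=\sum_\alpha(1-\chi_\alpha)\beta_\alpha.$$
The $O_\alpha$ are disjoint from one another and from $S_k$, and are locally
finite in $M$. Therefore $S_{k+1}$ has the required form and $B_{k+1}$ is
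admissible. The support of $\gamma_{k+1}$ lies in
$\bigcup_\alpha(K_\alpha\setminus Z_\alpha)$, which is contained in $W_{k+1}$.
Since the $\Theta_\alpha$ are closed,
$$dB_{k+1}+d\gamma_{k+1}=dB_k+dB+\sum_\alpha d\beta_\alpha=dB_k+d\gamma_k,$$
so (\ref{eq-induction}) persists. This proves part (a).

\medskip
For part (b), we use a standard property of triangulations. Given
$J\subset\{0,\dots,n\}$, consider the barycenters of the simplices whose
dimension belongs to $J$. Let $U_J$ be the union of their open stars in the
barycentric subdivision. It retracts by deformation onto the subcomplex spanned
by these barycenters, which has dimension at most $|J|-1$. Thus
\begin{equation}
\label{eq-stars}
H^3(U_J,\reals)=0\qquad\text{if }|J|\leq3.
\end{equation}
Now $M\setminus\Sigma_0=U_{\{n-2,n-1,n\}}$. So $\phi$ is exact on this manifold,
and part (a) applies to it. \qed

\section{Poisson patches}
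\label{sec-patches}

We turn to Theorem \ref{thm-B}. Clearly $g(\phi)\leq N(\pi,\phi)$, and
$g(\phi)\geq2$ unless $\phi$ is exact. Let us show that
\begin{equation}
\label{eq-patches}
N(\pi,\phi)\leq\max(g(\phi),2).
\end{equation}

Fix a positive continuous function $\epsilon$ with $\epsilon|\pi|<1$. Call a closed
set {\bf exact} if $\phi$ has a primitive on a neighborhood of it, and {\bf good}
if this primitive can be chosen with norm less than $\epsilon$. Such a primitive
is an untwisting form. Points are good, since the Poincar\'e lemma provides a
local primitive vanishing at a given point. For an open cover $\calu$ of $M$, say
that a set $D$ is {\bf $\calu$-small} if it is the union of a locally finite
family of disjoint compact sets $D_\alpha$, each contained in a member of
$\calu$. We need two observations.

\medskip
(1) {\it If $A$ is exact and $\calu$ is any open cover, there is a $\calu$-small
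set $D$ such that $A\setminus{\rm int}\,D$ is good.}

Take a 2-form $\beta$ on $M$ with $d\beta=\phi$ near $A$, and apply Lemma
\ref{lem-cut}. Let $D_\alpha$ be a compact neighborhood of $\supp\beta_\alpha$ in
$O_\alpha$. Near $A\setminus{\rm int}\,D$ all the $\beta_\alpha$ vanish, so
$dB=\phi$ there.

\medskip
(2) {\it If $A$ is good (respectively exact), there is an open cover $\calu$ such
that $A\cup D$ is good (respectively exact) for every $\calu$-small $D$.}

Let $V$ be a neighborhood of $A$ carrying a primitive of the given kind. Let
$\calu$ consist of $V$ and of all open sets which miss $A$ and carry a primitive
of norm less than $\epsilon$. Let $A'$ be the union of $A$ with those $D_\alpha$
which lie in $V$. Then $A'$ and the other $D_\alpha$ form a locally finite family
of disjoint closed sets, so they have disjoint neighborhoods. On each of these
we use the primitive already available.

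\medskip
Now let $m=\max(g(\phi),2)$. Shrinking an open cover, write
$M=A_1\cup\dots\cup A_m$ with each $A_i$ closed and exact. Take the cover which (2)
associates to $A_2$, and apply (1) to $A_1$. Replace $A_1$ by
$A_1\setminus{\rm int}\,D$ and $A_2$ by $A_2\cup D$. The sets still cover $M$ and
are exact, and $A_1$ is good. Next, for $i=2,\dots,m$ in turn, take the cover
which (2) associates to the current good set $A_1$, and apply (1) to $A_i$.
Replace $A_i$ by $A_i\setminus{\rm int}\,D$ and $A_1$ by $A_1\cup D$. At the end all
$m$ sets are good, which proves (\ref{eq-patches}).

It remains to bound $g(\phi)$. Dividing $\{0,\dots,n\}$ into
$\lfloor n/3\rfloor+1$ sets of at most three elements, we get
$g(\phi)\leq\lfloor n/3\rfloor+1$ from (\ref{eq-stars}). If $r$ is finite, then
$[\phi]=\sum_{i=1}^r\lambda_ia_i$ with $\lambda_i\in\reals$ and
$a_i\in H^3(M,\rationals)$. The $a_i$ define a map $M\to K(\rationals,3)^r$. The
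space $K(\rationals,3)$ is the rational 3-sphere, the suspension of a countable
complex, so it is covered by two contractible open sets. By the product
inequality for Lusternik--Schnirelmann category \cite{CLOT}, its $r$-th power is
covered by $r+1$ open sets whose inclusions are null-homotopic. On their
preimages $\phi$ is exact, so $g(\phi)\leq r+1$. Examples \ref{ex-codim} and
\ref{ex-spheres} show that the bounds are attained. \qed

\section{Examples}
\label{sec-examples}

Our first two examples rest on the inequality behind the example of \v Severa
and Weinstein on $\reals^3$. Let
$$\pi_\lin=x_1\del_2\wedge\del_3+x_2\del_3\wedge\del_1+x_3\del_1\wedge\del_2,$$
and let $\sigma$ be the area of the unit sphere. The bivector $\pi_\lin$ is tangent
to the sphere $S^2_s$ of radius $s$ about the origin, and its pairing with the
outward area form is $s$. Therefore, for $c>0$,
\begin{equation}
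\label{eq-flux}
1+\langle c\pi_\lin,B\rangle>0\ \text{ on }S^2_s
\quad\Longrightarrow\quad \int_{S^2_s}B>-\sigma s/c.
\end{equation}

\begin{ex}
\label{ex-codim}
The codimension in Theorem \ref{thm-A} cannot be raised. On
$\reals^3\times\reals^{n-3}$, take $\pi=\pi_\lin$ on the first factor and
$\phi=-3\,dx_1\wedge dx_2\wedge dx_3$. Suppose that $B$ is an untwisting form on
the complement of a closed set whose $(n-3)$-dimensional Hausdorff measure is
zero. The projection of this set to $\reals^{n-3}$ is not onto, so $B$ is defined
along some slice $\reals^3\times\{y\}$. On this slice, $1+\langle\pi,B\rangle$ is
nowhere zero by (\ref{eq-det}), and it equals 1 at the origin. Hence
$\int_{S^2_1}B>-\sigma$ by (\ref{eq-flux}), whereas Stokes' theorem gives
$\int_{S^2_1}B=-\sigma$. This contradiction also shows that $N(\pi,\phi)=2$.
\end{ex}

\begin{ex}
\label{ex-wild}
Part (a) of Theorem \ref{thm-A} fails without exactness, even if submanifolds
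are replaced by polyhedra. Let $\torus^3=\reals^3/\integers^3$, let
$M=\torus^3\times\torus^3$ with coordinates $(x,z)$, and let
$\phi=dz_1\wedge dz_2\wedge dz_3$. We construct a $\phi$-Poisson structure which
has no untwisting form on $M\setminus\Sigma$ whenever $\Sigma$ is a finite union of
smooth images of the 3-simplex. This covers all subcomplexes of dimension at
most 3 of smooth triangulations, and all finite unions of compact submanifolds
of dimension at most 3.

Let $C\subset\torus^3$ be closed, nowhere dense, and of positive measure. Choose
a sequence of distinct points $x^j\notin C$, $j\geq1$, whose set of limit points
is exactly $C$. Choose disjoint open balls $D_j$ centered at the $x^j$ and
missing $C$. On $D_j\times\torus^3$, use the sheared coordinates
$$w=x-x^j,\qquad z'=z-jw.$$
In these coordinates put $\pi_j=\kappa_j(|w|^2)\,\pi_\lin(w)$, where the cutoff
$\kappa_j(|w|^2)$ has compact support in $D_j$ and equals 1 near $w=0$. Each $\pi_j$
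is Poisson, since $|w|^2$ is a Casimir function. For constants $c_j>0$ decreasing
fast enough, $\pi=\sum c_j\pi_j$ converges in the $C^\infty$ topology. The
supports are disjoint, so $\pi$ is Poisson with $\pi\wedge\pi=0$, and hence is
$\phi$-Poisson. It vanishes on $C\times\torus^3$.

Suppose that $B$ is an untwisting form on $M\setminus\Sigma$, with $\Sigma$ as
above. The set $M\setminus\Sigma$ is connected and contains zeros of $\pi$, so
$1+\langle\pi,B\rangle>0$ on it. Compose the maps parametrizing $\Sigma$ with the
projection $(x,z)\mapsto x$. By Sard's theorem, some point of $C$ is a regular
value of all these compositions and is not the image of a boundary point of the
simplex. Over a small ball $V$ about this point, $\Sigma$ is the union of the
graphs of finitely many smooth maps $g_i:V\to\torus^3$, with a common Lipschitz
constant $L$. Fix $j>L$ with $x^j\in V$.

The fibre $\{x^j\}\times\torus^3$ meets $\Sigma$ in a finite set. Around each
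point of this set, the integral of $B$ over a small outward oriented sphere in
the fibre has a limit as the radius tends to zero, because $dB=\phi$ is bounded.
By Stokes' theorem, these limits add up to $-\int_{\torus^3}\phi=-1$. So there is
a point $(x^j,z^*)$ at which the limit $Q$ is negative.

Consider the homotopy of spheres
$$H_t(w)=(x^j+tw,\ z^*+jw),\qquad |w|=s,\quad 0\leq t\leq1.$$
For small $s$ it avoids $\Sigma$. Indeed, if $g_i(x^j)=z^*$, then $g_i(x^j+tw)$ is
within distance $Ls<js$ of $z^*$, while the other graphs stay away from
$(x^j,z^*)$. The pullback of $\phi$ by the homotopy is zero, since the
$z$-component factors through a 2-sphere. Therefore $\int H_1^*B=\int H_0^*B$,
which tends to $Q<0$ as $s\to0$. But $H_1$ parametrizes the sphere
$\{|w|=s,\ z'=z^*\}$, along which $\pi=c_j\pi_\lin(w)$. By (\ref{eq-flux}),
$\int H_1^*B>-\sigma s/c_j$, which tends to 0. This is a contradiction.
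\end{ex}

\begin{ex}
\label{ex-spheres}
Let $1\leq k\leq\lfloor n/3\rfloor$, $M=(S^3)^k\times\torus^{n-3k}$, and $\pi=0$.
Let $a_1,\dots,a_k$ be the pullbacks of the integral generators from the sphere
factors. Take $[\phi]=\sum\lambda_ia_i$, with real numbers $\lambda_i$ which are
linearly independent over $\rationals$, so that $r=k$. If $\phi$ is exact on an
open set $U$, then every $a_i$ vanishes on every integral 3-cycle in $U$, and so
$a_i$ restricts to zero in $H^3(U,\reals)$. A cover by $k$ such sets would force
the cup product $a_1\cdots a_k$ to vanish, which is false. Thus $N(\pi,\phi)=k+1$.

For $r>k=\lfloor n/3\rfloor$, take the disjoint union of this example with copies
of $S^3\times\torus^{n-3}$ carrying $r-k$ further independent periods. The bound
of Theorem \ref{thm-B} is again attained.
\end{ex}

\section{Untwisting without monopoles}
\label{sec-global}

Theorem \ref{thm-B} determines $N(\pi,\phi)$ except when $\phi$ is exact, where it
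leaves the choice between 1 and 2. This is also the question whether $\Sigma$ can
be empty in Theorem \ref{thm-A}. When $\pi\wedge\pi=0$, as always happens in
dimension 3, the problem is convex by (\ref{eq-det}). On a compact manifold it
can then be settled by the Hahn--Banach argument which Sullivan \cite{Su} used
for foliation cycles.

\begin{prop}
\label{prop-ranktwo}
Let $M$ be compact and connected, and let $\pi$ be a $\phi$-Poisson structure
with $\pi\wedge\pi=0$ and $\phi=d\beta$. Let $\calc$ be the set of Borel
probability measures $\mu$ on $M$ such that $\int\langle\pi,\omega\rangle\,d\mu=0$
for all closed 2-forms $\omega$. Then $\pi$ has a global untwisting form if and
only if
$$\int_M(1+\langle\pi,\beta\rangle)\,d\mu\neq0\qquad\text{for all }\mu\in\calc.$$
\end{prop}

\begin{proof}
Put $f=1+\langle\pi,\beta\rangle$ and
$\mathcal V=\{\langle\pi,\omega\rangle\mid d\omega=0\}\subset C^0(M)$. By
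(\ref{eq-det}), an untwisting form exists exactly when $f+\mathcal V$ contains a
nowhere vanishing function. Such a function has constant sign, so the condition
is necessary.

Conversely, suppose that the condition holds. Since $\calc$ is convex, we may
assume, replacing $f$ by $-f$ if necessary, that $\int f\,d\mu>0$ for all
$\mu\in\calc$. If $f+\mathcal V$ missed the open convex cone of positive functions,
the Hahn--Banach theorem would give a nonzero measure $\mu$ which is nonnegative
on this cone and nonpositive on $f+\mathcal V$. After normalization, $\mu$ would
be an element of $\calc$ with $\int f\,d\mu\leq0$, a contradiction.
\end{proof}

We have no such criterion in higher rank. There the question contains the
existence problem for symplectic structures: if $\pi$ is the inverse of a
nondegenerate 2-form $\omega$ and $\phi=d\omega$, then $B$ is an untwisting form
exactly when $\omega-B$ is symplectic. In this special case Gromov's theorem
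shows that removing one point from a connected $M$ is enough. It would be
interesting to know how far the codimension in Theorem \ref{thm-A}(a) can be
raised under a lower bound on the rank of $\pi$, and whether the phenomenon of
Example \ref{ex-wild} can occur for real analytic structures.

\end{document}
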